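\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Optimal bounds for hyperbolicity of adjoint linear systems]{Optimal bounds for the hyperbolicity of adjoint linear systems on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 14J70, 14M27}
\keywords{algebraic hyperbolicity, adjoint linear system, spherical variety, movable class}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
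\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
    Let $X$ be a Gorenstein projective spherical variety of dimension $n \ge 4$, and $A$ an ample line bundle.
    We prove that for $m \ge 3n-1$, a very general element of $|\omega_X \otimes A^{\otimes m}|$ is algebraically hyperbolic and all its subvarieties are of general type.
    The bound is optimal in every dimension.
    Kwon and Seo had obtained algebraic hyperbolicity for $m \ge 3n+1$, the bound conjectured by Moraga and Yeong, when $X$ and all its orbit closures are smooth.
    Our result follows from a theorem on arbitrary projective varieties of dimension $n \ge 3$: if $A$ is ample, $A$ and $N$ are globally generated and $m \ge 3n/2$, then a very general element of $|N \otimes A^{\otimes m}|$ is hyperbolic in both senses modulo the union of its lines.
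    We also obtain the bound $3n-1$ on any smooth projective variety, provided that the base locus of $A$ has dimension at most two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the base field $k$ is algebraically closed, uncountable and of characteristic $0$.
Kobayashi hyperbolicity of a projective variety $S$ has two standard algebraic counterparts.
Following Demailly \cite{Demailly}, $S$ is \emph{algebraically hyperbolic} if there is $\epsilon>0$ such that $2g-2 \ge \epsilon \deg C$ for every integral curve $C \subset S$, where $g$ is the geometric genus of $C$.
It is \emph{Lang hyperbolic} if all its subvarieties are of general type.

For very general hypersurfaces in $\PP^n$, the least degree giving algebraic hyperbolicity is now known: it is $4$ for $n=2$, $5$ for $n=3$, and $2n-2$ for $n \ge 4$.
This is the outcome of work of Clemens \cite{Clemens}, Ein \cite{Ein}, Voisin \cite{Voisin}, Pacienza \cite{Pacienza}, Clemens and Ran \cite{ClemensRan}, Coskun and Riedl \cite{CR19}, Yeong \cite{Yeong}, and Lou and Zhao \cite{LZ}.
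In lower degrees there are lines, but Coskun and Riedl \cite{CR22} showed that algebraic hyperbolicity persists outside the union of the lines in degrees at least $(3n+2)/2$.
Optimal degrees have also been found for complete intersections \cite{CI}, and, after work of Mioranci \cite{Mioranci}, for most rational homogeneous spaces of Picard number one \cite{KS26}.

For other ambient varieties, Moraga and Yeong proposed a bound depending on the dimension alone.

\begin{conj}[\cite{MY}] \label{conj}
    If $A$ is an ample line bundle on a smooth projective variety $X$ of dimension $n \ge 2$ and $m \ge 3n+1$, then a very general element of $|\omega_X \otimes A^{\otimes m}|$ is algebraically hyperbolic.
\end{conj}

They proved it for smooth toric varieties and for Gorenstein toric threefolds.
Ito, Moraga, Raychaudhury and Yeong \cite{IMRY} treated several classes of varieties with positive tangent bundle.
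Our starting point is the work of Kwon and Seo \cite{KS} on \emph{spherical} varieties, that is, normal varieties with an action of a connected reductive group under which a Borel subgroup has a dense orbit.
They proved Conjecture \ref{conj} for smooth spherical varieties all of whose orbit closures are smooth \cite[Theorem 1.2]{KS}.
For the remaining smooth spherical varieties, they obtained the genus bound for curves meeting the open orbit.

The case of $\PP^n$ shows that no bound can be better than
\[
    m_2 := 7, \qquad m_3 := 9, \qquad m_n := 3n-1 \quad (n \ge 4).
\]
Our main theorem reaches this bound, with no smoothness assumption and for both kinds of hyperbolicity.

\begin{thm} \label{thm:main}
    Let $X$ be a Gorenstein projective spherical variety of dimension $n \ge 2$, and $A$ an ample line bundle on $X$.
    A very general element of $|\omega_X \otimes A^{\otimes m}|$ is algebraically hyperbolic and Lang hyperbolic in each of the following cases:
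    \begin{enumerate}
        \item $m \ge m_n$;
        \item $m \ge 3n-3$, $n \ge 6$ and $(X,A) \not\simeq (\PP^n, \Ocal(1))$.
    \end{enumerate}
\end{thm}

Both bounds on $m$ are optimal in each dimension (Remark \ref{rmk:sharp}).
In particular, Conjecture \ref{conj} holds for all smooth spherical varieties, and its statement holds for Gorenstein toric varieties of any dimension.

We deduce Theorem \ref{thm:main} from a result which involves no group action and allows arbitrary singularities.
Given an ample and globally generated line bundle $A$ on $X$, we call an integral curve on $X$ a \emph{line} if the morphism defined by $|A|$ maps it onto a line.
For very ample $A$ this is the usual notion.
The union of the lines contained in a closed subset $S \subset X$ is denoted by $\Lambda(S)$; it is closed by the semicontinuity of fiber dimension.
We use the term \emph{uniformly hyperbolic} for a property which implies both algebraic and Lang hyperbolicity (Definition \ref{defn:hyp}).

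\begin{thm} \label{thm:lines}
    Let $X$ be a projective variety of dimension $n \ge 2$.
    Let $A$ and $N$ be globally generated line bundles on $X$ with $A$ ample, and let $m \ge \max\{3n/2,\, n+2\}$.
    Then a very general $S \in |N \otimes A^{\otimes m}|$ is uniformly hyperbolic modulo $\Lambda(S)$.
    If moreover $m \ge 2n-2$, then $\Lambda(S) = \emptyset$.
\end{thm}

The first bound is optimal for $n=3$ and for all even $n$ (Remark \ref{rmk:sharp}); for odd $n \ge 5$, we do not treat $m=(3n-1)/2$.
Nef line bundles on projective spherical varieties are globally generated (see \cite[Theorem 2.2(3)]{KS}), so we get the following.
Part (1) was proved in \cite[Theorem 1.4]{KS} for algebraic hyperbolicity, when $m \ge 2n$ and all orbit closures are smooth.

\begin{coro} \label{coro:spherical}
    Let $X$ be a projective spherical variety of dimension $n \ge 4$, $N$ a nef line bundle, $A$ an ample line bundle, and $S \in |N \otimes A^{\otimes m}|$ a very general element.
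    \begin{enumerate}
        \item If $m \ge 2n-2$, then $S$ is algebraically hyperbolic and Lang hyperbolic.
        \item If $m \ge 3n/2$ and $A$ is very ample, then $S$ is algebraically hyperbolic if and only if it is Lang hyperbolic, if and only if it contains no line.
    \end{enumerate}
\end{coro}

It is natural to expect that Conjecture \ref{conj} holds with $m_n$ in place of $3n+1$ for every $(X,A)$.
We do not prove this in full.
Using the recent proof of Fujita's freeness conjecture \cite{Fujita26}, we prove it away from the base locus of $A$.
Let $B(A)$ be the intersection of the supports of all effective divisors algebraically equivalent to $A$, with $B(A)=X$ if there is none.

\begin{thm} \label{thm:general}
    Let $X$ be a smooth projective variety of dimension $n \ge 3$, $A$ an ample line bundle, and $m \ge m_n$.
    Then a very general $S \in |\omega_X \otimes A^{\otimes m}|$ is uniformly hyperbolic modulo $B(A)$.
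    If $\dim B(A) \le 2$, then $S$ is uniformly hyperbolic.
\end{thm}

Let us describe the proof of Theorem \ref{thm:lines}.
It is based on the variational method of \cite{Clemens, Ein, Voisin}, and on the observation of \cite{CR19, CR23} that a curve of small genus lies on a scroll of small degree.
A finite morphism $X \to \PP^n$ takes the place of the group action.
Given a subvariety $Y \subset S$ and a movable class on it, the Harder--Narasimhan filtration of the kernel bundle of $\Ocal_{\PP^n}(1)$ may attach a line or a plane to each point of $Y$.
Such lines go back to Voisin \cite{Voisin} and are central in \cite{ClemensRan, Pacienza}, and moving planes are used in \cite{LZ}.
We apply the variational inequality not only to $Y \to \PP^n$, but also to the resulting maps to flag varieties and Grassmannians.
This replaces the analysis of osculating lines in those papers, which relies on homogeneity.
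It shows that if the canonical degree of $Y$ is small, then $Y$ carries a nearly constant family of lines or conics.
That is impossible unless these curves lie on $S$.

Section \ref{sec:slopes} contains the estimates for kernel bundles, which do not involve the hypersurface.
In Section \ref{sec:lines} we establish the variational inequality and prove Theorem \ref{thm:lines}.
Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:adjoint}.

\subsection*{Conventions}
Varieties are integral.
Projective spaces and Grassmannians parametrize quotients.
The results that we quote over $\CC$ hold over $k$ by the Lefschetz principle.
Pullbacks of line bundles are often denoted by the same letter.
In computations of degrees on a smooth variety, we disregard closed subsets of codimension at least two, so that torsion-free sheaves are treated as vector bundles and rational maps to projective varieties as morphisms.

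\section{Slopes of kernel bundles} \label{sec:slopes}

In this section we bound from below the degree of a family of linear spaces, each passing through a moving point of a Veronese variety.

\subsection{Preliminaries}

We need the following facts on the closed cone of movable curve classes.

\begin{thm} \label{thm:movable}
    Let $Y$ be a smooth projective variety.
    \begin{enumerate}
        \item \cite{BDPP} A real divisor class is pseudoeffective if and only if it is nonnegative on all movable classes. If $Y$ is not uniruled, then $K_Y$ is pseudoeffective.
        \item \cite{GKP} A torsion-free sheaf has a Harder--Narasimhan filtration with respect to any movable class.
        \item \cite[Theorem 1.2]{CP} If $K_Y$ is pseudoeffective, then every torsion-free quotient of $\Omega_Y$ has pseudoeffective determinant. Hence $c_1(F) \cdot \alpha \le 0$ for every subsheaf $F \subset T_Y$ and every movable class $\alpha$.
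    \end{enumerate}
\end{thm}

Fix a movable class $\alpha$, and put $\deg F := c_1(F) \cdot \alpha$.
For torsion-free $F$, we write $\mu_{\max}(F)$ and $\mu_{\min}(F)$ for the extreme Harder--Narasimhan slopes.
We write $F^{>\mu}$ for the step of the filtration formed by the slopes greater than $\mu$; any morphism $F \to F'$ sends $F^{>\mu}$ into $(F')^{>\mu}$.
The following elementary facts are used without further mention.
\begin{itemize}
    \item A sheaf that is generically generated by global sections has degree $\ge 0$. A subsheaf of a trivial bundle has degree $\le 0$.
    \item A quotient of rank $\rho$ of a direct sum of copies of $F$ has degree at least $\rho\, \mu_{\min}(F)$.
    \item If $F$ has a filtration whose quotients are line bundles of degrees $d_i$, then the degree of a subsheaf of rank $u$ is at most the sum of the $u$ largest $d_i$.
    \item A globally generated torsion-free sheaf has a filtration whose quotients are line bundles of degree $\ge 0$.
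\end{itemize}

\begin{notation} \label{not:slopes}
    Let $\PP^n = \PP(W)$ with $n \ge 2$.
    Let $Y$ be a smooth projective variety with a morphism $x : Y \to \PP^n$, put $A := x^*\Ocal(1)$, and let $\alpha$ be a movable class with $\deg A = 1$.
    The \emph{kernel bundles} are
    \[
        M_j := \ker\left( \Sym^j W \otimes \Ocal_Y \to A^{\otimes j} \right).
    \]
    Let $-a_1, \dots, -a_n$ be the Harder--Narasimhan slopes of $M_1$, repeated according to rank and ordered so that
    \[
        a_1 \ge \dots \ge a_n \ge 0, \qquad a_1 + \dots + a_n = 1.
    \]
    If $a_d > a_{d+1}$, let $K_d \subset M_1$ be the step of corank $d$ of the filtration, and put
    \[
        R_d := M_1/K_d \subset P_d := (W \otimes \Ocal_Y)/K_d.
    \]
\end{notation}

Thus $P_d$ defines a $d$-plane through $x(y)$ for general $y \in Y$, and
\[
    \deg P_d = 1 - a_1 - \dots - a_d, \qquad \mu_{\min}(K_d) = -a_{d+1}, \qquad \mu_{\max}(R_d) = -a_d .
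\]
The multiplication $M_1 \otimes \Sym^{j-1}W \to M_j$ is surjective, so $\mu_{\min}(M_j) \ge -a_1$.

\begin{defn}
    Let $U$ be a vector space with a linear map to the space of sections of a line bundle $L$ on $Y$.
    A torsion-free quotient $G$ of $U \otimes \Ocal_Y$ is \emph{pointed} if the evaluation $U \otimes \Ocal_Y \to L$ factors through $G$.
\end{defn}

A pointed quotient of $\Sym^m W \otimes \Ocal_Y$ is an extension of $A^{\otimes m}$ by a quotient of $M_m$.

\subsection{Moving lines}

\begin{lemma} \label{lem:line}
    Assume that $a_1 > a_2$, and put $b := \deg P_1 = 1 - a_1$.
    Let $G$ be a torsion-free quotient of $\Sym^m W \otimes \Ocal_Y$ of rank at most $\rho$.
    Let $G' \subset G$ be the image of $K_1 \otimes \Sym^{m-1}W$, and put $e = e(G) := \rk (G/G')$.
    Then
    \[
        \deg G \ge \binom{e}{2} b - (\rho - e)a_2 .
    \]
    If $G$ is pointed, then $e \ge 1$ and
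    \[
        \deg G \ge (m+1-e) + \binom{e}{2} b - (\rho - e)a_2 .
    \]
\end{lemma}

\begin{proof}
    We have $\deg G' \ge -(\rho-e)a_2$, and $G/G' = \Sym^m P_1/F$ for a subsheaf $F$ of rank $u := m+1-e$.

    The sheaf $P_1$ is an extension of two line bundles.
    Call their degrees $b' \ge b'' \ge 0$, so that $b'+b''=b$.
    Then $\Sym^j P_1$ has a filtration by line bundles of degrees $ib' + (j-i)b''$ for $0 \le i \le j$.
    So a subsheaf of rank $u$ of $\Sym^j P_1$ has degree at most
    \begin{equation} \label{eq:sym}
        \sum_{i=j-u+1}^{j} \left( ib' + (j-i)b'' \right) \le b \sum_{i=j-u+1}^{j} i .
    \end{equation}
    Since $\deg \Sym^m P_1 = b\sum_{i=0}^m i$, the case $j=m$ gives $\deg (G/G') \ge \binom{e}{2}b$.

    If $G$ is pointed, then $F$ lies in $\ker(\Sym^m P_1 \to A^{\otimes m}) = R_1 \otimes \Sym^{m-1}P_1$, and so $e \ge 1$.
    As $\deg R_1 = b-1$, the case $j=m-1$ of \eqref{eq:sym} gives $\deg F \le -u + b\sum_{i=m-u+1}^{m} i$.
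    Hence $\deg (G/G') \ge u + \binom{e}{2}b$.
\end{proof}

\begin{coro} \label{coro:noline}
    Assume that $a_1 \le 5/8$, and put $a := \max\{a_2, 1/4\}$.
    Let $\rho \ge 2$, and let $G$ be a pointed quotient of $\Sym^m W \otimes \Ocal_Y$ of rank at most $\rho$.
    Then
    \[
        \deg G \ge m - a_1 - (\rho-2)a .
    \]
\end{coro}

\begin{proof}
    If $a_1 = a_2$, this follows from $\mu_{\min}(M_m) \ge -a_1$.
    Otherwise Lemma \ref{lem:line} gives
    \[
        m - \deg G \le \sum_{i=1}^{e-1}(1 - ib) + (\rho-e)a_2 .
    \]
    Regard the right side as a sum of $\rho-1$ terms.
    The first is at most $a_1$.
    The others are at most $a$, since $b \ge 3/8$.
\end{proof}

\subsection{Moving conics}

Corollary \ref{coro:noline} is sharp when $Y$ is a conic, in which case $a_1=a_2=1/2$.
We now show that a conic is also responsible when the bound is nearly attained in this range.

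\begin{defn}
    A \emph{moving conic} is a pointed quotient of $\Sym^2 W \otimes \Ocal_Y$ of rank $5$ whose kernel, at a general point of $Y$, is the space of quadrics containing a smooth plane conic.
\end{defn}

\begin{prop} \label{prop:conic}
    Let $n \ge 3$, $m \ge 6$ and $0 < \eta < 1/20$.
    Assume that $a_2 > 1/2 - \eta$ and $b := 1-a_1-a_2 < \eta$.
    If $\Sym^m W \otimes \Ocal_Y$ has a pointed quotient $G$ with $\rk G \le 2m-5$ and $\deg G \le 3+\eta$, then there is a moving conic of degree at most $8\eta$.
\end{prop}

\begin{proof}
    Put $\tau := 1/2 - 2\eta$ and $J_j := M_j^{>-\tau}$.
    Then $J_j \cdot W \subset J_{j+1}$.
    Since $a_3 \le b < \tau < a_2$, we have $J_1 = K_2$.
    Write $P := P_2$ and $R := R_2$, and let $J \subset \Sym^2 P$ be the image of $J_2$.
    Over the field $k(Y)$, it is a linear system of conics through the point $x$ in the plane $\PP(P)$.

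    First we claim that $\rk (M_m/J_m) \ge 4$.
    The sheaf $\ker(G \to A^{\otimes m})$ is a quotient of $M_m$ of rank at most $2m-6$.
    If the claim fails, then the image of $J_m$ in it has corank at most $3$.
    As $\tau < a_1 < 1/2+\eta$, we obtain
    \[
        \deg G \ge m - 3a_1 - (2m-9)\tau > 3 + (4m-21)\eta \ge 3+3\eta,
    \]
    contrary to the hypothesis.
    The claim implies that
    \begin{equation} \label{eq:five}
        \rk \left( \Sym^m P / (J \cdot \Sym^{m-2}P) \right) \ge 5 .
    \end{equation}

    Next, $P$ has a filtration by line bundles with degrees in $[0,b]$.
    Therefore
    \[
        \mu_{\max}(R \otimes P) \le -a_2 + b < -\tau .
    \]
    All slopes of $J$ are greater than $-\tau$, so
    \begin{equation} \label{eq:hom}
        \operatorname{Hom}(J,\, R \otimes P) = 0 .
    \end{equation}

    Suppose that $\rk J \ge 2$.
    Two coprime conics generate an ideal of codimension $4$ in each degree $\ge 2$.
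    So by \eqref{eq:five}, the conics of $J$ have a common linear factor, which spans a saturated subsheaf $\lambda \subset P$ of rank one.
    If $\lambda \subset R$, then $J$ embeds in $\lambda \otimes P \subset R \otimes P$.
    Otherwise the residual lines pass through $x$, and $J$ embeds in $R \otimes \lambda \subset R \otimes P$.
    Both contradict \eqref{eq:hom}.

    Hence $\rk J \le 1$.
    The sheaf $M_2/J_2$ has rank $5 - \rk J$ and all its slopes are at most $-\tau < -2/5$.
    Its degree is at least $-2$, since $\deg J_2 \le 0$.
    Thus $\rk J = 1$, and $(\Sym^2 W \otimes \Ocal_Y)/J_2$ is a pointed quotient of rank $5$ and of degree at most $2 - 4\tau = 8\eta$.

    Since $K_2 \cdot W \subset J_2$, it remains to see that the conic $J$ is smooth.
    If it is singular at $x$, then $J \subset \Sym^2 R \subset R \otimes P$.
    If it is singular, but not at $x$, then its tangent line $\lambda \subset R$ at $x$ is a factor, and $J \subset \lambda \otimes P \subset R \otimes P$.
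    Both are excluded by \eqref{eq:hom}.
\end{proof}

\section{Hyperbolicity modulo lines} \label{sec:lines}

In this section we prove Theorem \ref{thm:lines}.
The variation of the hypersurface produces pointed quotients whose degrees are bounded above in terms of $K_Y \cdot \alpha$, and we compare these bounds with those of Section \ref{sec:slopes}.

\subsection{Setup}

\begin{defn} \label{defn:hyp}
    Let $S$ and $Z$ be closed subsets of a projective variety with an ample line bundle $A$.
    We say that $S$ is \emph{uniformly hyperbolic modulo $Z$} if there is $\epsilon>0$ with the following property: $K_Y - \epsilon A$ is pseudoeffective for every projective desingularization $Y$ of a positive-dimensional subvariety of $S$ not contained in $Z$.
    We omit ``modulo $Z$'' when $Z$ is empty.
\end{defn}

For a curve $Y$ this is Demailly's inequality.
In any dimension it implies that $K_Y$ is big.
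By Theorem \ref{thm:movable}(1), it amounts to the inequality $K_Y \cdot \alpha \ge \epsilon$ for all movable classes $\alpha$ with $A \cdot \alpha = 1$.

\begin{notation} \label{not:setup}
    Let $X$ be a projective variety of dimension $n$, $A$ an ample line bundle, and $L$ an ample and globally generated line bundle.
    Fix a basis $(\sigma_j)$ of $V := H^0(X,L)$.
    Let $k_0 \subset k$ be a countable algebraically closed subfield over which these data are defined, as well as the finitely many auxiliary data fixed below.
    Let $S$ be the zero locus of $s = \sum t_j \sigma_j$, where the $t_j \in k$ are algebraically independent over $k_0$.
    This condition holds for very general $s$.

    Let $f : Y \to S$ be a projective desingularization of a positive-dimensional subvariety.
    Let $\alpha$ be a movable class on $Y$ with $A \cdot \alpha = 1$, and put
    \[
        \kappa := K_Y \cdot \alpha .
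    \]
\end{notation}

\begin{rmk} \label{rmk:count}
    The usual dimension count reads as follows.
    If a subvariety $\Gamma \subset S$ is defined over a subfield of $k$ of transcendence degree $q$ over $k_0$, then $V \to H^0(\Gamma, L)$ has rank at most $q$.
    Indeed, the kernel is defined over that subfield and contains $s$.
\end{rmk}

We phrase the variational method in terms of derivations, so that the singularities of $X$ play no role.

\begin{construction} \label{constr}
    Extend each $\partial/\partial t_j$ to a $k_0$-derivation $\partial_j$ of $k$, and fix a subspace $U \subset V$.
    Let $\Tcal$ be the sheaf on $Y$ of pairs $(v, D)$, where $v = \sum c_j\sigma_j$ is a local section of $U \otimes \Ocal_Y$, and $D$ is a $k_0$-derivation of $\Ocal_Y$ with $D|_k = \sum c_j \partial_j$.
    Since $Y$ is smooth over $k$, derivations of $k$ extend locally to $\Ocal_Y$, and we have an exact sequence of vector bundles
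    \[
        0 \to T_Y \to \Tcal \to U \otimes \Ocal_Y \to 0 .
    \]
    Let $H$ be a smooth projective variety defined over $k_0$, and $g : Y \dashrightarrow H$ a rational map over $k$.
    Applying $D$ to the pullbacks of the local functions on $H$ defined over $k_0$ gives a morphism $dg : \Tcal \to g^*T_H$.
    On $T_Y$ it is the usual differential.
    Define $E_g$ to be the quotient of $U \otimes \Ocal_Y$ by the saturation of the image of $\ker dg$.
\end{construction}

\begin{lemma}[cf. {\cite[Proposition 2.1]{CR23}}] \label{lem:var}
    In Construction \ref{constr}, the following hold.
    \begin{enumerate}
        \item $\rk E_g \le \dim H - \dim g(Y)$.
        \item Let $\pi : H \to H'$ be a smooth morphism over $k_0$ of relative dimension $d$. Then $E_{\pi \circ g}$ is a quotient of $E_g$, and $\rk E_{\pi \circ g} \ge \rk E_g - d$.
        \item Suppose that $\pi \circ g = \psi \circ f$ for morphisms $\pi : H \to X'$ and $\psi : X \to X'$ over $k_0$, with $\psi$ finite. Then $E_g$ is pointed.
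        \item We have
        \[
            \deg E_g \le \kappa - \deg g^*\omega_H
        \]
        provided that both of the following hold:
        \begin{enumerate}
            \item $g$ is generically finite onto its image, or $K_Y$ is pseudoeffective;
            \item $T_H$ is globally generated, or $g(Y)$ lies in no proper closed subset of $H$ defined over $k_0$.
        \end{enumerate}
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) At the generic point, $E_g$ embeds in $N_g := \operatorname{coker}(T_Y \to g^*T_H)$.

    (2) We have $\ker dg \subset \ker d(\pi \circ g)$, and the quotient embeds in $g^*T_{H/H'}$.

    (3) Let $(v,D) \in \ker dg$ at the generic point of $Y$.
    Let $\xi$ be the image of that point in the model of $X$ over $k_0$.
    The derivation $D$ of $k(Y)$ vanishes on the residue field of $\psi(\xi)$, and hence on the residue field of $\xi$, which is a finite extension.
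    Trivialize $L$ near $\xi$ over $k_0$ and apply $D$ to the identity $\sum t_j\sigma_j(\xi) = 0$.
    We get $\sum c_j \sigma_j(\xi) = 0$, that is, $v$ evaluates to zero.

    (4) Assumption (b) implies that $N_g$ is generically generated by global sections.
    This is clear if $T_H$ is globally generated.
    In the other case, note that every $k_0$-derivation of $k$ defines a global section of $N_g$, by extending it locally to $\Ocal_Y$ and applying it to functions from $H$.
    Choose a model $Y_1$ of $Y$ over a finitely generated extension $k_1 \subset k$ of $k_0$ over which $g$ is defined.
    Then $k_0(H) \subset k_1(Y_1)$, and any $k_0$-derivation of $k_0(H)$ extends to $k_1(Y_1)$.
    The restriction of this extension to $k_1$ is a $k_1(Y_1)$-linear combination of $k_0$-derivations of $k_1$, and these extend to $k$.
    So the sections above generate $N_g$ generically.

    It follows that $\deg \operatorname{coker} dg \ge 0$.
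    Since $\deg \Tcal = -\kappa$, we get
    \[
        \deg \ker dg \ge -\kappa + \deg g^*\omega_H .
    \]
    By (a) and Theorem \ref{thm:movable}(3), $\deg (T_Y \cap \ker dg) \le 0$.
    So the same lower bound holds for the image of $\ker dg$ in $U \otimes \Ocal_Y$, and for its saturation.
\end{proof}

\subsection{Families of lines and conics of small degree} \label{subsec:small}

For the rest of Section \ref{sec:lines}, let $X$, $A$, $N$ and $m$ be as in Theorem \ref{thm:lines}, and put $L := N \otimes A^{\otimes m}$.
Fix a general basis of $H^0(X,A)$, so that no $n+1$ of its elements have a common zero.
Call $W \subset H^0(X,A)$ a \emph{coordinate subspace} if it is spanned by $n+1$ basis vectors.
Each of these finitely many subspaces defines a finite surjective morphism
\[
    \psi : X \to \PP(W) = \PP^n
\]
over $k_0$, which maps lines onto lines.

\begin{lemma} \label{lem:count}
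    No curve in $S$ is mapped by $\psi$ onto a smooth conic.
    If $m \ge 2n-2$, then no curve in $S$ is mapped by $\psi$ onto a line, and so $\Lambda(S) = \emptyset$.
\end{lemma}

\begin{proof}
    An integral curve $\Gamma \subset X$ is a component of $\psi^{-1}(\psi(\Gamma))$.
    So if $\psi(\Gamma)$ is a conic (resp.\ a line), then $\Gamma$ is defined over a field of transcendence degree at most $3n-1$ (resp.\ $2n-2$) over $k_0$.
    Multiplying $\Sym^m W$ by a section of $N$ that is nonzero on $\Gamma$, we see that $V \to H^0(\Gamma,L)$ has rank at least $2m+1$ (resp.\ $m+1$).
    Now apply Remark \ref{rmk:count}.
\end{proof}

The next lemma is a standard consequence of Zariski's main theorem; a similar comparison of degrees appears in \cite[\S 3]{LZ}.

\begin{lemma} \label{lem:finite}
    Fix integers $j, q \ge 1$ and a linear map $U' \to H^0(X, A^{\otimes j})$ with $U'$ finite-dimensional.
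    For $z \in \Gr(U',q)$, let $S_z \subset S$ be the common zero locus of the kernel of $z$.
    There is $c>0$, independent of $(Y,\alpha)$, with the following property.
    If $G$ is a pointed quotient of $U' \otimes \Ocal_Y$ of rank $q$, and $f(y)$ is an isolated point of $S_{G(y)}$ for general $y \in Y$, then $\deg G \ge c$.
\end{lemma}

\begin{proof}
    Let $I := \{(p,z) : p \in S_z\}$, and let $I^\circ \subset I$ be the open set on which $I \to \Gr(U',q)$ is quasi-finite.
    In the Stein factorization $I \to I' \to \Gr(U',q)$, the first map is an isomorphism over an open set whose preimage is $I^\circ$ \cite[Proposition 4.4.1]{EGA}.
    The Pl\"ucker line bundle $\Theta$ is ample on $I'$.
    Applying Serre's theorem to the direct image of $A^{-1}$ on $I'$, we find $l>0$ such that $\Theta^{\otimes l} \otimes A^{-1}$ is generated by its global sections on $I$ at every point of $I^\circ$.
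    Pulling back by $y \mapsto (f(y), G(y))$ gives a nonzero section of $(\det G)^{\otimes l} \otimes A^{-1}$.
    So we can take $c = 1/l$.
\end{proof}

\begin{prop} \label{prop:choice}
    There is $\delta > 0$, independent of $(Y,\alpha)$, such that if $f(Y) \not\subset \Lambda(S)$, then some coordinate subspace $W$ satisfies the following, with $x = \psi \circ f$:
    \begin{enumerate}
        \item every pointed quotient of $W \otimes \Ocal_Y$ of rank $2$ has degree at least $\delta$;
        \item every moving conic has degree at least $\delta$.
    \end{enumerate}
\end{prop}

\begin{proof}
    For small $\delta$, (2) holds for every $W$, by Lemmas \ref{lem:count} and \ref{lem:finite}.
    Let $c$ be the constant of Lemma \ref{lem:finite} for $U' = H^0(X,A)$ and $q=2$.
    Let $l$ be the number of coordinate subspaces, and require also that $l\delta \le \min\{1,c\}$.

    Suppose that (1) fails for every $W$.
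    Let $K_W \subset W \otimes \Ocal_Y$ be the kernel of a pointed quotient of rank $2$ and degree less than $\delta$.
    The kernel of $\bigoplus K_W \to H^0(X,A) \otimes \Ocal_Y$ is a subsheaf of a trivial bundle, so the image has degree greater than $-l\delta$.
    Let $G$ be the cokernel modulo torsion.
    It is pointed, and $\deg G < l\delta \le 1$.
    Hence $G \ne A$, that is, $\rk G \ge 2$.
    Any three basis vectors lie in a common $W$, so they are linearly dependent in $G$.
    Therefore $\rk G = 2$.
    For general $y$, no line in $S$ passes through $f(y)$, so $f(y)$ is isolated in $S_{G(y)}$.
    Thus $\deg G \ge c$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}

The last assertion of the theorem is in Lemma \ref{lem:count}.
Let $\delta$ be as in Proposition \ref{prop:choice}.
Fix $\epsilon>0$ such that $\eta := (n+1)\epsilon$ satisfies $\eta < 1/20$ and $8\eta < \delta$.
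We show that $\kappa \ge \epsilon$ whenever $f(Y) \not\subset \Lambda(S)$.

It is enough to treat the cases where $Y$ is a curve or $K_Y$ is pseudoeffective.
Indeed, the case of curves shows that all rational curves in $S$ lie in $\Lambda(S)$.
Then no $Y$ with $f(Y) \not\subset \Lambda(S)$ is uniruled, and Theorem \ref{thm:movable}(1) applies.
So condition (a) of Lemma \ref{lem:var}(4) holds for every nonconstant $g$.

Choose $W$ as in Proposition \ref{prop:choice}, and use Notation \ref{not:slopes} for $x = \psi \circ f$.
Choose $\nu \in H^0(X,N)$ nonzero on $f(Y)$, and apply Construction \ref{constr} to $U := \nu \cdot \Sym^m W$.
We identify $U$ with $\Sym^m W$; this does not affect which quotients are pointed.
By Lemma \ref{lem:var}, $E_x$ is pointed, and
\begin{equation} \label{eq:E0}
    \rk E_x \le n-1, \qquad \deg E_x \le \kappa + n + 1 .
\end{equation}
If $n=2$, then $E_x = A^{\otimes m}$ and $\kappa \ge m-3 \ge 1$.
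From now on $n \ge 3$, so that $m \ge 5$.

Suppose that $a_d > a_{d+1}$.
Then $P_d$ defines a rational map $g_d$ from $Y$ to the flag variety $\Fl_d$ of pairs consisting of a $d$-plane in $\PP^n$ and a point on it.
This is the projectivization of the universal quotient bundle on $\Gr(W,d+1)$.
Its anticanonical class is $(d+1)A + n\Theta$, where $\Theta$ is the Pl\"ucker class.
By Lemma \ref{lem:var}, $E_d := E_{g_d}$ is pointed, and
\begin{equation} \label{eq:Ed}
    \rk E_d \le (d+1)(n-d) + d - 1, \qquad \deg E_d \le \kappa + (d+1) + n \deg P_d .
\end{equation}

\subsubsection*{Case 1: $a_1 > 5/8$}
Put $b := \deg P_1 = 1-a_1$.
Then $a_2 \le b < 3/8$, and $b \ge \delta$ by Proposition \ref{prop:choice}(1).
Let $e := e(E_1)$ be as in Lemma \ref{lem:line}.
That lemma and \eqref{eq:Ed} give
\[
    \kappa + 2 + nb \ge m+1-e + \binom{e}{2}b - (2n-2-e)b .
\]
Using $3n \le 2m$, we obtain
\begin{equation} \label{eq:first}
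    \kappa \ge (1-2b)(m-1-e) + \frac{e(e-3)}{2}\, b .
\end{equation}

Now let $g' : Y \dashrightarrow \Gr(W,2)$ be the composite of $g_1$ with the map that forgets the point.
It is nonconstant because $b>0$.
By Lemma \ref{lem:var},
\[
    \rk E_{g'} \le 2n-3, \qquad \deg E_{g'} \le \kappa + (n+1)b,
\]
and $E_{g'}$ is the quotient of $E_1$ by a subsheaf of rank at most one.
Thus $e' := e(E_{g'}) \ge e-1$.
The first inequality of Lemma \ref{lem:line} gives
\begin{equation} \label{eq:second}
    \kappa \ge \left( \binom{e'+1}{2} - 3n + 2 \right) b \ge \left( \binom{e}{2} - 2m + 2 \right) b .
\end{equation}

These two inequalities cover all values of $e$.
\begin{itemize}
    \item If $e \in \{1,2\}$, then \eqref{eq:first} gives $\kappa \ge 2(1-2b) - b > 1/8$.
    \item If $3 \le e \le m-2$, then \eqref{eq:first} gives $\kappa \ge 1-2b > 1/4$.
    \item If $e = m-1$, then \eqref{eq:first} gives $\kappa \ge \frac{(m-1)(m-4)}{2}\, b \ge 2\delta$.
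    \item If $e \ge m$, then \eqref{eq:second} gives $\kappa \ge \frac{(m-1)(m-4)}{2}\, b \ge 2\delta$.
\end{itemize}
In each case $\kappa \ge \epsilon$.

\subsubsection*{Case 2: $a_1 \le 5/8$}
Suppose that $\kappa < \epsilon$, and put $a := \max\{a_2, 1/4\} \le 1/2$.
By Corollary \ref{coro:noline} and \eqref{eq:E0},
\[
    \kappa \ge m - n - 1 - a_1 - (n-3)a .
\]
For $n=3$ the right side is at least $3/8$.
So $n \ge 4$ and $m \ge 6$.
Since $m - n - 1 \ge 1 + (n-4)/2$, we get
\[
    \epsilon > \kappa \ge 1 - a_1 - a .
\]
As $\epsilon < 1/8$, this forces $a = a_2 > 1/4$ and $b := 1 - a_1 - a_2 < \epsilon$.
In particular $a_3 \le b < a_2$, so $P_2$ is defined and has degree $b$.
By \eqref{eq:Ed},
\[
    \rk E_2 \le 3n-5 \le 2m-5, \qquad \deg E_2 \le \kappa + 3 + nb < 3 + \eta .
\]
Applying Corollary \ref{coro:noline} to $E_2$, we find
\[
    3 + \eta > m - a_1 - (2m-7)a_2 \ge 3 + (2m-8)\left( \tfrac12 - a_2 \right),
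\]
and hence $a_2 > 1/2 - \eta$.
Proposition \ref{prop:conic} now gives a moving conic of degree at most $8\eta < \delta$.
This contradicts Proposition \ref{prop:choice}(2), and the proof is complete. \qed

\section{Hyperbolicity of adjoint linear systems} \label{sec:adjoint}

\subsection{Proof of Theorem \ref{thm:main}}

Spherical varieties have rational singularities \cite[\S 15]{Timashev}, and their ample line bundles are globally generated.
So Theorem \ref{thm:main} is a special case of the following.

\begin{thm} \label{thm:gg}
    Let $X$ be a Gorenstein projective variety of dimension $n \ge 2$ with rational singularities, and $A$ an ample and globally generated line bundle.
    Assume that $m \ge m_n$, or that $m \ge 3n-3$, $n \ge 6$ and $(X,A) \not\simeq (\PP^n,\Ocal(1))$.
    Then a very general $S \in |\omega_X \otimes A^{\otimes m}|$ is uniformly hyperbolic.
\end{thm}

\begin{proof}
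    Kawamata--Viehweg vanishing on a resolution gives $H^i(X, \omega_X \otimes A^{\otimes j}) = 0$ for $i,j>0$.
    Hence $\omega_X \otimes A^{\otimes (n+1)}$ is globally generated, by Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz}.
    Since
    \[
        m_n - (n+1) \ge \max\{3n/2,\, n+2,\, 2n-2\},
    \]
    the first case follows from Theorem \ref{thm:lines}.

    In the second case, let $\psi : X \to \PP^n$ be as in Section \ref{subsec:small}.
    It is flat, and its degree is at least $2$ by assumption.
    We have $\psi_*\omega_X = \omega_{\PP^n} \oplus F$, where $F \neq 0$ is the kernel of the trace.
    The vanishing above gives $H^i(F(n-i)) = 0$ for $0<i<n$.
    Moreover $H^n(F)=0$, because $h^n(\omega_X) = h^n(\omega_{\PP^n}) = 1$.
    So $F(n)$ is globally generated.

    The map $\psi^*F \to \omega_X$ is surjective, as in \cite{CE}.
    Indeed, let $p \in X$, and let $\Ocal_\Sigma$ be the algebra of the fiber $\Sigma$ of $\psi$ through $p$.
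    The fiber of $F$ at $\psi(p)$ consists of the linear forms on $\Ocal_\Sigma$ vanishing at $1$, and evaluation at $p$ is given by pairing with a generator of the socle of $\Ocal_{\Sigma,p}$.
    This generator is not a multiple of $1$, since $\Sigma$ has length at least $2$.

    Therefore $\omega_X \otimes A^{\otimes n}$ is globally generated.
    As $m-n \ge 2n-3 \ge 3n/2$, Theorem \ref{thm:lines} shows that $S$ is uniformly hyperbolic modulo $\Lambda(S)$.

    Suppose that $\Gamma \subset S$ is a line.
    The restriction $V \to H^0(\Gamma, L)$ has rank at least $m-n+1 \ge 2n-2$.
    By Remark \ref{rmk:count}, the line $\psi(\Gamma)$ is then generic over $k_0$, and the rank is exactly $2n-2$.
    By Bertini's theorem, $\psi^{-1}(\psi(\Gamma))$ is integral, so it equals $\Gamma$.
    But
    \[
        \psi_*L = \Ocal(m-n-1) \oplus \bigl( F(n) \otimes \Ocal(m-n) \bigr),
    \]
    and the global sections of this bundle restrict on $\psi(\Gamma)$ to a space of dimension at least $(m-n)+(m-n+1) > 2n-2$.
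    This contradiction shows that $\Lambda(S) = \emptyset$.
\end{proof}

\begin{rmk} \label{rmk:sharp}
    \begin{enumerate}
        \item On $(\PP^n,\Ocal(1))$, the value $m = m_n - 1$ gives plane cubics, quartic surfaces, and hypersurfaces of degree $2n-3$, which contain lines.
        On a smooth quadric of dimension $n$, the value $m = 3n-4$ gives complete intersections of type $(2,\, 2n-4)$ in $\PP^{n+1}$, which also contain lines \cite{DM}.
        So both bounds in Theorem \ref{thm:main} are optimal.

        \item Quartic surfaces show that the first bound in Theorem \ref{thm:lines} is optimal for $n=3$.
        Let $n \ge 4$ be even, and let $S \subset \PP^n$ be a general hypersurface of degree $m = 3n/2-1$.
        The normal bundle of a smooth conic $\Gamma \simeq \PP^1$ is $\Ocal(4) \oplus \Ocal(2)^{\oplus (n-2)}$, and every morphism from it to $\Ocal(2m)$ is induced by a hypersurface containing $\Gamma$.
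        In an affine coordinate $t$, the morphism $(1, t^5, t^8, \dots, t^{3n-4})$ is bijective on global sections.
        Hence $S$ contains a smooth conic.
        This conic meets no line of $S$.
        Indeed, incident pairs of a conic and a line depend on $4n-1$ parameters and impose $3m+1$ conditions, except that coplanar pairs depend on $3n+1$ parameters and impose $3m$ conditions.
        So the bound is optimal for even $n$ as well; for $n=2$, use plane cubics.
    \end{enumerate}
\end{rmk}

\subsection{Proof of Theorem \ref{thm:general}}

We use the following two results.

\begin{thm} \label{thm:fujita}
    Let $X$ be a smooth projective variety of dimension $n \ge 3$, and $A$ an ample line bundle.
    \begin{enumerate}
        \item \cite{Fujita26} $\omega_X \otimes A^{\otimes j}$ is globally generated for every $j \ge n+1$.
        \item \cite{Fujita87} $\omega_X \otimes A^{\otimes (n-1)}$ is nef, unless $(X,A)$ is $\PP^n$ or a quadric with its hyperplane bundle, or is $(\PP(\Ecal), \Ocal(1))$ for an ample vector bundle $\Ecal$ on a smooth curve.
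    \end{enumerate}
\end{thm}

Projective spaces and quadrics are covered by Theorem \ref{thm:gg}, so we exclude them.
We use Notation \ref{not:setup} with $L = \omega_X \otimes A^{\otimes m}$.
Fix finitely many effective divisors algebraically equivalent to $A$ whose supports intersect in $B(A)$, and assume that they are defined over $k_0$.

Let $Z \subset X$ be the smallest closed subset defined over $k_0$ that contains $f(Y)$.
It is irreducible; put $d := \dim Z$.
Let $H \to Z$ be a resolution over $k_0$, with $H=X$ if $d=n$, and let $g : Y \dashrightarrow H$ be the lift of $f$.
Apply Lemma \ref{lem:var} with $U=V$.
We get a pointed quotient $E := E_g$ of $V \otimes \Ocal_Y$ with
\begin{equation} \label{eq:gen}
    \rk E \le d-1, \qquad \kappa \ge \deg E + \deg g^*\omega_H .
\end{equation}
By Kawamata--Viehweg vanishing, $h^0(H, \omega_H \otimes A^{\otimes j})$ is given for $j \ge 1$ by a polynomial of degree $d$.
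So it is nonzero for some $1 \le j \le d+1$.
A nonzero section defined over $k_0$ does not vanish on $g(Y)$, and therefore
\begin{equation} \label{eq:KH}
    \deg g^*\omega_H \ge -(d+1) .
\end{equation}

If $f(Y) \subset B(A)$ and $\dim B(A) \le 2$, then $d \le 2$ and $E = L$.
In this case $\kappa \ge (m-n-1) - 3 \ge 1$.
It remains to prove that $\kappa \ge 1$ when $f(Y) \not\subset B(A)$.

Choose one of the fixed divisors $D$ with $f(Y) \not\subset D$.
For $j \le m$, put $L_j := L(-(m-j)D) \subset L$, and let $E^j \subset E$ be the image of $H^0(X,L_j) \otimes \Ocal_Y$.
Since $\Pic^0(X)$ is divisible, for $j \ge 1$ we can write $L_j = \omega_X \otimes A_j^{\otimes j}$ with $A_j$ ample.
So for $j \ge n+1$, the image of $E^j$ in $f^*L$ is $f^*L_j$, by Theorem \ref{thm:fujita}(1).
The image of $E^{j-1}$ lies in $f^*L_{j-1}$.

Each quotient $E^j/E^{j-1}$ is globally generated, and thus has degree $\ge 0$.
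For $j \ge n+1$ it surjects onto $f^*L_j/f^*L_{j-1}$.
If it is moreover a torsion sheaf, then its degree is at least $f^*D \cdot \alpha = 1$.
Let $j_0 \in \{n, n+1\}$ be such that $E^{j_0} \ne 0$.
Then at most $d-2$ of the quotients with $j_0 < j \le m$ have positive rank, and so
\begin{equation} \label{eq:steps}
    \deg E \ge m - j_0 - (d-2) .
\end{equation}
The choice $j_0 = n+1$ is always allowed.
We combine \eqref{eq:gen} and \eqref{eq:steps} in three cases.
\begin{itemize}
    \item If $d \le n-1$, then \eqref{eq:KH} gives $\kappa \ge m - n - 2d \ge m-3n+2$.

    \item If $d=n$ and $\omega_X \otimes A^{\otimes (n-1)}$ is nef, then $\kappa \ge (m-2n+1)-(n-1) = m-3n+2$.

    \item Otherwise $d=n$ and $X = \PP(\Ecal)$ over a curve of some genus $\gamma$.
    Both $\omega_X \otimes A^{\otimes n}$ and $L_n$ are pullbacks of line bundles of degree $2\gamma - 2 + \deg \Ecal$.
    Here $\deg \Ecal \ge 1$, and $\deg \Ecal \ge n$ if $\gamma=0$.
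    So $\omega_X \otimes A^{\otimes n}$ is nef, and by Riemann--Roch $L_n$ has a nonzero section defined over $k_0$.
    This section does not vanish on $f(Y)$, because $Z=X$.
    Hence we may take $j_0=n$, and $\kappa \ge (m-2n+2)-n = m-3n+2$.
\end{itemize}
Since $m \ge 3n-1$, we have $\kappa \ge 1$ in all cases. \qed

\end{document}
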